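\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qed}{\hfill$\blacksquare$\medskip}
\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in\refstepcounter{mysec}%
\centerline{\large\bf \S\arabic{mysec}.\ #1}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf On the size of sets of binary vectors with distinct sums}\\
\ \\
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A set $\A\subseteq\{0,1\}^n$ is a $B_2$ set if any two of its elements can be
recovered from their sum in $\ZZ^n$. Lindstr\"om constructed such sets of order
$2^{n/2}$ in 1969. We show that this is not the right order of magnitude: there
are $B_2$ sets of size $c\,(n/\log n)^{1/4}\,2^{n/2}$. They are found among the
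binary expansions of a periodic set of integers. We do not decide whether the
exponent $1/2$ can be increased for the whole cube. We do increase it for the
vectors of any fixed relative weight other than $1/2$, and for $2$-separable
codes over every alphabet of at least three letters, where we also improve on
the random coding bound.
\end{abstract}

\mysection{Introduction and results}

\noindent
A subset $\A$ of an abelian group is called a $B_2$ set, or a Sidon set, if
$$
x+y=z+t,\qquad x,y,z,t\in\A,
$$
happens only when $\{x,y\}=\{z,t\}$. Let $F(n)$ be the largest size of a $B_2$
set contained in $\{0,1\}^n\subseteq\ZZ^n$. The problem of estimating $F(n)$ goes
back to Lindstr\"om \cite{L69,L72}. His construction \cite{L69} and the upper
bound of Cohen, Litsyn and Z\'emor \cite{CLZ} give
\begin{equation}\label{known}
c\,2^{n/2}\le F(n)\le 2^{(0.5753+o(1))n}.
\end{equation}

The lower bound comes from the set $\{(x,x^3)\}$ over a field of characteristic
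$2$, in which the sums of two different elements are distinct even modulo $2$.
Sets with this stronger property have been much studied (see \cite{CP} and its
references), but they all satisfy $\binom{|\A|}{2}\le2^n$. For the same reason
no set that maps injectively and homomorphically onto a $B_2$ set in a group of
order $O(2^n)$ can do more than change the constant in \eqref{known}. As far as
we know, the order of magnitude $2^{n/2}$ has not been improved before.

Our main result is that $F(n)/2^{n/2}$ tends to infinity.

\begin{theorem}\label{th:main}
For all $n\ge2$ we have
$$
F(n)\ge c\left(\frac{n}{\log n}\right)^{1/4}2^{n/2}.
$$
\end{theorem}

The method is to pull back a $B_2$ set through a homomorphism. This is a
standard device, used for instance by Koml\'os, Sulyok and Szemer\'edi
\cite{KSS}, and one normally keeps a single point from each fibre. Keeping
several points is a known way to make sets of integers in which sums have a
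bounded number of representations \cite{CRT}. We observe that in the cube the
extra representations can be removed cheaply, provided that the points of each
fibre are far apart. For Theorem \ref{th:main} they have to differ in slightly
more than half of the coordinates, and the main work is to find large fibres of
this kind.

In two related problems a smaller distance suffices, and the gain is
exponential. A code $\mathcal{C}\subseteq\{1,\ldots,q\}^n$ is
{\em $2$-separable} \cite{CM} if any two of its words $x,y$, possibly equal, are
determined up to order by the sets $\{x_i,y_i\}$, $i=1,\ldots,n$. For $q=2$
this is the $B_2$ property. The rate of the code is
$\frac1n\log_q|\mathcal{C}|$. For fixed $q$ and $n\to\infty$, the best earlier
rates that we know of are $1/2$, from algebraic constructions, and
$$
r_q=1-\tfrac13\log_q(2q-1),
$$
from random choice followed by deletion; see \cite{GG,B,GFM} for bounds on these
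codes. Write
$$
H_q(t)=t\log_q(q-1)-t\log_qt-(1-t)\log_q(1-t).
$$

\begin{theorem}\label{th:q}
Let $q\ge3$ and let $\rho_q$ be the unique solution in $(1/2,1-1/q)$ of
$$
H_q(\rho)=2-2\rho .
$$
Then $\rho_q>r_q$, and for every $n$ there is a $2$-separable code in
$\{1,\ldots,q\}^n$ with at least $\frac18(n+1)^{-1/3}q^{\rho_qn}$ words.
\end{theorem}

Binary $B_2$ sets of constant weight were studied in \cite{SLSM}. Averaging over
the translates mod $2$ of Lindstr\"om's set gives one of weight $k$ and size at
least $c\binom nk2^{-n/2}$, and the theorem of \cite{KSS} gives
$c\binom nk^{1/2}$. The latter exponent can be improved everywhere except in the
middle.

\begin{theorem}\label{th:slice}
For every $\omega\in(0,1)$, $\omega\ne1/2$, there is $\epsilon>0$ such that, for
all large $n$, the vectors of $\{0,1\}^n$ with exactly $k=\lfloor\omega n\rfloor$
ones contain a $B_2$ set of size at least $\binom nk^{1/2+\epsilon}$.
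\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item
The first values in Theorem \ref{th:q}, rounded to three places, are
$$
\begin{array}{c|ccc}
q&3&4&5\\ \hline
r_q&0.512&0.532&0.545\\
\rho_q&0.521&0.538&0.550
\end{array}
$$
\item
Theorem \ref{th:main} is only a partial answer to Lindstr\"om's problem, since
it leaves open whether $F(n)=2^{n/2+o(n)}$. Our proof gains a factor $\sqrt L$
from fibres of about $L$ points whose mutual distances exceed $n/2$. By
Plotkin's bound \cite{P} such a fibre has at most $n+1$ points, so the same
argument cannot give an exponential gain.
\end{enumerate}

We write $d(x,y)$ for the Hamming distance and $\|\alpha\|$ for the distance
from the real number $\alpha$ to the nearest integer. Logarithms with no base
are natural. The letter $c$ stands for positive absolute constants, which may
differ from one formula to another.

\mysection{Proofs}

\noindent
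We use four lemmas. The first is common to all three theorems, the next two
provide the fibres for Theorem \ref{th:main}, and the last is for Theorems
\ref{th:q} and \ref{th:slice}.

Call an ordered triple $(x,z,t)$ of distinct points of $\{0,1\}^n$ a
{\em right angle} if $z-x$ and $t-x$ have disjoint supports, that is, if $t$
agrees with $x$ wherever $z$ does not. In a right angle we have
$d(x,z)+d(x,t)\le n$, and for given $x$ and $z$ there are at most $2^{n-d(x,z)}$
choices of $t$. By an affine map we mean a homomorphism plus a constant.

\begin{lemma}\label{lm:angle}
Let $\pi$ be an affine map from $\ZZ^n$ to an abelian group, let $S$ be a $B_2$
set in that group, and let $\A\subseteq\{0,1\}^n$ satisfy $\pi(\A)\subseteq S$.
If $\A$ contains no right angle $(x,z,t)$ with $\pi(x)=\pi(z)$, then $\A$ is a
$B_2$ set.
\end{lemma}
{\bf Proof.}
Suppose that $x+y=z+t$ in $\A$ and $\{x,y\}\ne\{z,t\}$, so that $x\ne z$ and
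$x\ne t$. Since $\pi(x)+\pi(y)=\pi(z)+\pi(t)$ and $S$ is $B_2$, we may assume,
after exchanging $z$ and $t$ if necessary, that $\pi(x)=\pi(z)$. If $x_i\ne z_i$
then $t_i-y_i=x_i-z_i=\pm1$, which forces $t_i=x_i$. In particular $t\neq z$,
and $(x,z,t)$ is a right angle, contrary to the hypothesis.
\Qed

For an integer $X\ge0$ let $\beta(X)=(X_0,\ldots,X_{n-1})\in\{0,1\}^n$ be the
vector of its $n$ lowest binary digits, and for an integer $u\ge0$ put
$$
D_u(X)=d\bigl(\beta(X),\beta(X+u)\bigr).
$$

\begin{lemma}\label{lm:carry}
If $X$ is uniformly distributed in $\{0,\ldots,2^n-1\}$ then
$$
\EE D_u=\sum_{i=1}^n2\left\|\frac u{2^i}\right\|,
$$
and for every $\lambda>0$
$$
\PP\,(D_u\le\EE D_u-\lambda)\le e^{-\lambda^2/(2n)} .
$$
\end{lemma}
{\bf Proof.}
The digit $X_{i-1}$ records which half of the cycle $\ZZ_{2^i}$ contains $X$.
The symmetric difference of a half cycle and its translate by $u$ makes up a
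proportion $2\|u/2^i\|$ of the cycle. This gives the mean.

Let $u_i$ be the digits of $u$. The carries in the addition $X+u$ are given by
$\gamma_0=0$ and
$$
\gamma_{i+1}=\mbox{the majority of }X_i,u_i,\gamma_i ,
$$
and $D_u(X)$ is the number of $i<n$ with $u_i\ne\gamma_i$. Fix
$X_0,\ldots,X_{i-1}$, and compare the additions for $X_i=0$ and $X_i=1$, using
the same random higher digits in both. The two carry sequences agree up to
index $i$. As soon as $X_k=u_k$ for some $k>i$, they agree at index $k+1$ and at
all later ones. They therefore differ at a given index $k>i$ with probability
at most $2^{-(k-i-1)}$, and the two conditional expectations of $D_u$ differ by
at most $2$.

It follows that the martingale obtained by revealing $X_0,X_1,\ldots,X_{n-1}$ in
turn has increments of absolute value at most $1$. The tail bound is now the
Azuma--Hoeffding inequality \cite{Az,H}.
\Qed

We next look for an integer $m$ such that adding any small multiple of $m$
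changes, on average, more than half of the digits.

\begin{lemma}\label{lm:m}
Let $L$ be an odd prime and let $n\ge2$ satisfy $n\ge400L^2\log n$. There is an
integer $m$ with
\begin{equation}\label{size-m}
\frac{2^n}{2L}\le m\le\frac{2^n}{L-1}
\end{equation}
such that
\begin{equation}\label{mean}
\sum_{i=1}^n2\left\|\frac{jm}{2^i}\right\|\ge\frac n2+\frac n{4L},
\qquad j=1,\ldots,L-1 .
\end{equation}
\end{lemma}
{\bf Proof.}
Let $b=\lfloor n/(L-1)\rfloor$, and define
$$
\theta=\sum_{a=1}^{L-1}2^{-ab}\left\lfloor\frac{2^ba}L\right\rfloor,
\qquad m=2^n\theta .
$$
Thus the binary expansion of $\theta$ consists of the first $b$ digits of $1/L$,
then the first $b$ digits of $2/L$, and so on up to $(L-1)/L$. Since
$(L-1)b\le n$, the number $m$ is an integer. Also
$|\theta-1/L|\le2^{-b}\le1/(2L^2)$, which gives \eqref{size-m}.

The sum in \eqref{mean} equals $\sum_{k=0}^{n-1}2\|j2^k\theta\|$. We keep only
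the terms with
$$
k=(a-1)b+h,\qquad 1\le a\le L-1,\quad 0\le h<b .
$$
For such $k$ the fractional parts of $2^k\theta$ and $2^ha/L$ have the same
first $b-h$ digits, so
$$
\Bigl|\,2\|j2^k\theta\|-2\|j2^ha/L\|\,\Bigr|\le\min\{1,\,2L\cdot2^{h-b}\}.
$$
For each $a$ these errors add up to at most $\log_2L+3$. For each $h$ the numbers
$j2^ha$ run through the nonzero residues mod $L$, because $L$ is an odd prime.
Hence
$$
\sum_{a=1}^{L-1}2\left\|\frac{j2^ha}L\right\|=\frac{L^2-1}{2L}
=(L-1)\left(\frac12+\frac1{2L}\right).
$$
As $(L-1)b\ge n-L$, the sum in \eqref{mean} is at least
$$
(n-L)\left(\frac12+\frac1{2L}\right)-L(\log_2L+3)
\ \ge\ \frac n2+\frac n{2L}-L(\log_2L+4).
$$
Finally $L(\log_2L+4)\le n/(4L)$ by the hypothesis on $n$.
\Qed

In the last lemma the fibres are random. We discard close pairs first, as in the
expurgation arguments of coding theory \cite{G}, but we need to do so only
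inside each fibre.

\begin{lemma}\label{lm:random}
Let $\Omega\subseteq\{0,1\}^n$, $w>0$ and $V,W\ge1$. Suppose that for every
$x\in\Omega$ there are at most $V$ points $z\in\Omega$ with $d(x,z)<w$, and at
most $W$ right angles $(x,z,t)$ in $\Omega$ with $d(x,z)\ge w$. Then $\Omega$
contains a $B_2$ set of size at least
$$
\frac{|\Omega|}{8\max\{V^{1/2},W^{1/3}\}} .
$$
\end{lemma}
{\bf Proof.}
Let $M=\max\{V^{1/2},W^{1/3}\}$ and take a prime $p$ with $2M<p\le4M$. Then $p$
is odd, so the parabola $S=\{(s,s^2):s\in\FF_p\}$ is a $B_2$ set in $\FF_p^2$.
Choose $v,v_1,\ldots,v_n\in\FF_p^2$ uniformly and independently, and put
$\pi(x)=v+\sum_i x_iv_i$. The values of $\pi$ at two distinct points of the cube
are uniform and independent. So are its values at the three points of a right
angle, since $z-x$ and $t-x$ are then linearly independent mod $p$.

Let $\A$ be the set of those $x\in\Omega$ with $\pi(x)\in S$ for which neither of
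the following exists:
\begin{itemize}
\item[(i)] a point $z\in\Omega$ with $0<d(x,z)<w$ and $\pi(z)=\pi(x)$;
\item[(ii)] a right angle $(x,z,t)$ in $\Omega$ with $d(x,z)\ge w$,
$\pi(z)=\pi(x)$ and $\pi(t)\in S$.
\end{itemize}
By Lemma \ref{lm:angle} this is a $B_2$ set. We have $\pi(x)\in S$ with
probability $1/p$. Given $\pi(x)$, the probability that (i) or (ii) exists is at
most
$$
\frac V{p^2}+\frac W{p^3}\le\frac14+\frac18 .
$$
Therefore $\EE|\A|\ge|\Omega|/(2p)\ge|\Omega|/(8M)$.
\Qed

\noindent{\bf Proof of Theorem \ref{th:main}.}
We may assume that $n$ is large. Choose an odd prime $L$ with
$$
\frac1{40}\left(\frac n{\log n}\right)^{1/2}\le L\le
\frac1{20}\left(\frac n{\log n}\right)^{1/2},
$$
and let $m$ be the integer of Lemma \ref{lm:m}. Define $\pi:\ZZ^n\to\ZZ_m$ by
$$
\pi(x_0,\ldots,x_{n-1})=\sum_{i=0}^{n-1}x_i2^i\bmod m .
$$
We identify $\ZZ_m$ with $\{0,\ldots,m-1\}$ and put
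$$
\mathcal{B}_s=\{\beta(s+jm):\ 0\le j\le L-2\},\qquad s\in\ZZ_m .
$$
By \eqref{size-m} all the integers $s+jm$ here are less than $2^n$. So
$\mathcal{B}_s$ has $L-1$ elements, and $\pi$ maps each of them to $s$.

Let
$$
w=\frac n2+\frac n{8L},
$$
and call $s$ {\em good} if any two distinct points of $\mathcal{B}_s$ are at
distance at least $w$. By \eqref{mean} and Lemma \ref{lm:carry} with
$\lambda=n/(8L)$ we have
$$
\PP\,(D_{jm}<w)\le\exp\left(-\frac n{128L^2}\right)\le n^{-3},
\qquad j=1,\ldots,L-1 .
$$
If $s$ is not good then $D_{jm}(X)<w$ for one of these $j$ and some $X<2^n$
congruent to $s$ mod $m$. The number of such $s$ is thus at most
$$
L\,2^nn^{-3}\le2L^2n^{-3}m\le\frac m2 ,
$$
so at least half of the residues are good.

Call an ordered pair $(s,s')$ a {\em conflict} if $s$ is good and there is a
right angle $(x,z,t)$ with $x,z\in\mathcal{B}_s$ and $t\in\mathcal{B}_{s'}$. In a
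conflict we have $s\ne s'$, because $d(x,z)+d(x,t)\le n<2w$. For a given good $s$
there are fewer than $L^2$ choices of $x$ and $z$, and then at most $2^{n-w}$
choices of $t$, which determines $s'$. The total number of conflicts is therefore
at most
\begin{equation}\label{conflicts}
mL^22^{n-w}.
\end{equation}

Now take an odd prime $p$ with $\sqrt m/4\le p\le\sqrt m/2$. Erd\H os and Tur\'an
\cite{ET} showed that
$$
S=\{2pi+(i^2\bmod p):\ 0\le i<p\}
$$
is a $B_2$ set of integers. Its pairwise sums lie in $[0,4p^2)\subseteq[0,m)$, so
it is also a $B_2$ set in $\ZZ_m$, and by \eqref{size-m}
\begin{equation}\label{size-S}
|S|=p\ge\frac{2^{n/2}}{4\sqrt{2L}} .
\end{equation}
Translate $S$ by a uniformly random $v\in\ZZ_m$. A given residue lies in $S+v$
with probability $p/m$. Two distinct residues both lie in $S+v$ with probability
at most $1/m$, since their difference has at most one representation as a
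difference of elements of $S$.

Let $T$ be the set of good $s\in S+v$ for which there is no conflict $(s,s')$
with $s'\in S+v$. From \eqref{conflicts} we get
$$
\EE|T|\ge\frac p2-L^22^{n-w}=\frac p2-L^2\,2^{-n/(8L)}\,2^{n/2}.
$$
Since $n/(8L)\ge\sqrt n$, it follows from \eqref{size-S} that $\EE|T|\ge p/4$ for
large $n$. Fix $v$ with $|T|\ge p/4$ and let
$$
\A=\bigcup_{s\in T}\mathcal{B}_s .
$$
Then $\pi(\A)\subseteq S+v$. A right angle $(x,z,t)$ in $\A$ with $\pi(x)=\pi(z)$
would make $(\pi(x),\pi(t))$ a conflict with both entries in $T$, which is
impossible. By Lemma \ref{lm:angle} the set $\A$ is $B_2$, and
$$
|\A|=(L-1)|T|\ge\frac{L-1}{16\sqrt{2L}}\,2^{n/2}
\ge c\left(\frac n{\log n}\right)^{1/4}2^{n/2}.
$$
\Qed

\noindent{\bf Proof of Theorem \ref{th:q}.}
The function $H_q(t)+2t$ is strictly increasing on $[1/2,1-1/q]$. It is less than
$2$ at the left endpoint and equals $3-2/q>2$ at the right one. So $\rho=\rho_q$
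exists and is unique. The function
$$
\phi(t)=H_q(t)+1-t
$$
is strictly concave on $[0,1]$ and takes its maximum $\log_q(2q-1)$ at
$t=(q-1)/(2q-1)<1/2$. Hence $\phi$ decreases on $[\rho,1]$, and
$$
3(1-\rho)=\phi(\rho)<\log_q(2q-1),
$$
which is the inequality $\rho>r_q$.

Replace each letter by the corresponding unit vector in $\{0,1\}^q$. This
identifies the $q^n$ words with a set $\Omega\subseteq\{0,1\}^{qn}$, doubles
Hamming distances, and identifies $2$-separable codes with $B_2$ subsets of
$\Omega$. In a right angle $(x,z,t)$ the word $t$ has the same letter as $x$ in
every position where $z$ does not. We apply Lemma \ref{lm:random} with
$w=2\rho n$. The usual entropy bounds for Hamming balls and spheres give
$$
\sum_{j<\rho n}\binom nj(q-1)^j\le q^{nH_q(\rho)}=q^{2(1-\rho)n}=:V
$$
and
$$
\sum_{j\ge\rho n}\binom nj(q-1)^jq^{n-j}\le\sum_{j\ge\rho n}q^{n\phi(j/n)}
\le(n+1)q^{3(1-\rho)n}=:W .
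$$
The lemma yields a code with at least $\frac18(n+1)^{-1/3}q^{\rho n}$ words.
\Qed

\noindent{\bf Proof of Theorem \ref{th:slice}.}
Let $\Omega$ be the set of vectors with $k$ ones, so that
$|\Omega|=2^{nH_2(\omega)+o(n)}$. We use the standard inequalities (see \cite{T})
\begin{equation}\label{entropy}
4t(1-t)\le H_2(t)\le2\sqrt{t(1-t)},\qquad0\le t\le1 .
\end{equation}
The first is strict for $t\ne0,1/2,1$, because $1-H_2(t)$ is a power series in
$(1-2t)^2$ with no constant term, whose other coefficients are positive and have
sum $1$.

For $0<\delta\le\omega(1-\omega)$ define
$$
\psi(\delta)=(1-2\delta)\,H_2\!\left(\frac{\omega-\delta}{1-2\delta}\right).
$$
By \eqref{entropy} we have
$\psi(\delta)\le2\sqrt{(\omega-\delta)(1-\omega-\delta)}$. At
$\delta=\omega(1-\omega)$ this bound equals $2\omega(1-\omega)$, which is less
than $H_2(\omega)/2$. We can therefore fix $0<\delta<\omega(1-\omega)$ with
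$\psi(\delta)<H_2(\omega)/2$. We apply Lemma \ref{lm:random} with $w=2\delta n$.

If $x\in\Omega$ is fixed and $z$ is uniform in $\Omega$, then $d(x,z)/2$ is
hypergeometric with mean $\omega(1-\omega)n+O(1)$. By Hoeffding's inequality for
sampling without replacement \cite{H} it is less than $\delta n$ with
exponentially small probability. So we may take $V=|\Omega|^{1-\eta}$, for a
small $\eta=\eta(\omega)>0$ and all large $n$.

If $d(x,z)=2j$, then in a right angle $(x,z,t)$ the vector $t$ has $j$ prescribed
ones and $j$ prescribed zeros. This leaves at most $\binom{n-2j}{k-j}$ choices, a
number that does not increase with $j$. For $j\ge\delta n$ it is at most
$2^{n\psi(\delta)+o(n)}$. After decreasing $\eta$ if necessary, we may thus take
$W=|\Omega|^{3/2-\eta}$.

Lemma \ref{lm:random} gives a $B_2$ set of size at least
$\frac18|\Omega|^{1/2+\eta/3}$, and the theorem follows with $\epsilon=\eta/4$.
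\Qed

\mysection{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\begin{thebibliography}{99}

\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables,
T\^ohoku Math. J. 19 (1967), 357--367.

\bibitem{B} S. R. Blackburn, Probabilistic existence results for separable codes,
IEEE Trans. Inform. Theory 61 (2015), 5822--5827.

\bibitem{CM} M. Cheng and Y. Miao, On anti-collusion codes and detection
algorithms for multimedia fingerprinting, IEEE Trans. Inform. Theory 57 (2011),
4843--4851.

\bibitem{CRT} J. Cilleruelo, I. Z. Ruzsa and C. Trujillo, Upper and lower bounds
for finite $B_h[g]$ sequences, J. Number Theory 97 (2002), 26--34.

\bibitem{CLZ} G. Cohen, S. Litsyn and G. Z\'emor, Binary $B_2$-sequences: a new
upper bound, J. Combin. Theory Ser. A 94 (2001), 152--155.

\bibitem{CP} I. Czerwinski and A. Pott, On large Sidon sets, arXiv:2411.12911.

\bibitem{ET} P. Erd\H os and P. Tur\'an, On a problem of Sidon in additive number
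theory, and on some related problems, J. London Math. Soc. 16 (1941), 212--215.

\bibitem{G} R. G. Gallager, A simple derivation of the coding theorem and some
applications, IEEE Trans. Inform. Theory 11 (1965), 3--18.

\bibitem{GG} F. Gao and G. Ge, New bounds on separable codes for multimedia
fingerprinting, IEEE Trans. Inform. Theory 60 (2014), 5257--5262.

\bibitem{GFM} Y. Gu, J. Fan and Y. Miao, Improved bounds for separable codes and
$B_2$ codes, IEEE Commun. Lett. 24 (2020), 15--19.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random
variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KSS} J. Koml\'os, M. Sulyok and E. Szemer\'edi, Linear problems in
combinatorial number theory, Acta Math. Acad. Sci. Hungar. 26 (1975), 113--121.

\bibitem{L69} B. Lindstr\"om, Determination of two vectors from the sum,
J. Combin. Theory 6 (1969), 402--407.

\bibitem{L72} B. Lindstr\"om, On $B_2$-sequences of vectors, J. Number Theory 4
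(1972), 261--265.

\bibitem{P} M. Plotkin, Binary codes with specified minimum distance, IRE Trans.
Inform. Theory 6 (1960), 445--450.

\bibitem{SLSM} J. Sima, Y.-H. Li, I. Shomorony and O. Milenkovic, On
constant-weight binary $B_2$-sequences, Proc. IEEE Internat. Symp. Inform.
Theory, 2023.

\bibitem{T} F. Tops{\o}e, Bounds for entropy and divergence for distributions
over a two-element set, J. Inequal. Pure Appl. Math. 2 (2001), Article 25.

\end{thebibliography}
\endgroup

\end{document}
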